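\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage[numbers]{natbib}
\usepackage{cleveref}

\newcommand{\be}{\mathbb{E}}
\newcommand{\br}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\ind}[1]{\mathbf{1}_{[#1]}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\RoE}{\mathrm{RoE}}
\newcommand{\EoR}{\mathrm{EoR}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Relative Prophets:\\ The Expected Competitive Ratio for Matroids and Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

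\maketitle

\begin{abstract}
We determine the optimal expected competitive ratio $\be[\ALG/\OPT]$ for matroid prophet inequalities and for combinatorial auctions with XOS buyers. This measure compares the algorithm with the prophet on the same realization, whereas the classical measure is $\be[\ALG]/\be[\OPT]$. Its optimal value was known to be $1/e$ for a single choice, and to lie between $1/24$ and $1/e$ for matroids.

We prove that the answer is exactly $1/e$ in both settings, and that static prices attain it. We also find the exact trade-off between the two measures. For every $t\in[1/e,1/2]$, one mechanism guarantees a ratio of expectations of $t$ together with an expected ratio of $t\ln(1/t)$, and no algorithm can guarantee more.

For intersections of $q$ matroids and for bundles of size $q$, the expected ratio is at least $e^{-1/q}/q>1/(q+2)$. For every constraint with an $\alpha$-selectable online contention resolution scheme, it is at least $\alpha/e$. The proofs reverse a change of measure that D\"utting, Feldman and Molina introduced for fair prophet inequalities.
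\end{abstract}

\section{Introduction}

Sellers of licenses, advertising slots and network capacity must answer requests as they come, knowing only a forecast of later demand. Prophet inequalities measure the cost of this uncertainty. Values are drawn independently from known distributions and revealed one at a time. The value $\ALG$ collected by an online algorithm is compared with the value $\OPT$ of the best allocation in hindsight.

For a single item, an algorithm can guarantee $\be[\ALG]\ge\frac12\be[\OPT]$, and the constant is optimal \citep{KS77,SC84}. The same constant holds under any matroid constraint \citep{KW12} and in combinatorial auctions with XOS buyers \citep{FGL15}.

Such a guarantee suits a market that is repeated many times. It says less about a sale that happens once. Suppose that a first buyer has value $1$, and a second has value $1/\varepsilon^2$ with probability $\varepsilon$ and $0$ otherwise. Waiting for the second buyer earns almost all of $\be[\OPT]$. Yet with probability $1-\varepsilon$ it earns nothing, while the prophet earns $1$.

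\paragraph{Ratio of expectations and expected ratio.}
The example separates two ways of averaging,
\begin{equation*}
\RoE=\frac{\be[\ALG]}{\be[\OPT]}
\qquad\text{and}\qquad
\EoR=\be\left[\frac{\ALG}{\OPT}\right].
\end{equation*}
The first weights each realization by its optimum. The second gives each realization only its own probability, so a constant $\EoR$ means that the algorithm is within a constant factor of the prophet with constant probability.

Ezra, Leonardi, Reiffenh\"auser, Russo and Tsigonias-Dimitriadis \citep{ELRRT23} introduced the second measure for combinatorial prophet inequalities. For a single choice they showed that it coincides in the worst case with the probability of selecting the maximum, whose optimal value is $1/e$ \citep{AI16,EHLM20}. For every downward-closed constraint they proved that the worst-case $\EoR$ is at least $1/12$ of the worst-case $\RoE$. This places the value for matroids between $1/24$ and $1/e$. To our knowledge the gap has remained open, as has the corresponding question for XOS auctions. Other related work is discussed in \Cref{app:related}.

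\subsection{Our Contribution}

We work in one model that contains both settings. Each item may be shared among an independent set of buyers in its own matroid, and valuations are built from bundles of at most $q$ items. Matroid selection and XOS auctions both have $q=1$. Write
\begin{equation*}
c_q=\frac{e^{-1/q}}{q},
\qquad
f_q(t)=t\left(1-\frac1q+\ln\frac1{qt}\right).
\end{equation*}
Thus $c_1=1/e$, $f_1(t)=t\ln(1/t)$ and $f_q(c_q)=c_q$. We state the results for finitely supported distributions. They hold for arbitrary distributions up to an arbitrarily small loss (\Cref{app:general}).

\paragraph{The expected ratio.}
Our main result is that matroids and XOS auctions are no harder than a single item.

\medskip\noindent
\textbf{Theorem (Optimal expected ratio; \Cref{thm:eor}).}
Static prices achieve $\EoR\ge c_q$ in every arrival order. For matroids and for XOS auctions this is $1/e$, which is optimal.
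\medskip

The idea comes from D\"utting, Feldman and Molina \citep{DFM26}. They bias the law of the values by the prophet's payoff, which turns a ratio of expectations into an expected ratio. The biased law is tractable in their problem because that payoff is a power of a sum of independent variables.

We apply the change of measure in the opposite direction, and meet two obstacles. First, $\OPT$ is not a function of a sum. We replace it by an upper bound $\theta+\sum_iZ_i$, where $\theta$ is essentially the total price of the supply and $Z_i$ is the surplus of buyer $i$. Second, biasing by the reciprocal of this bound makes the buyers dependent, which breaks the usual pricing analysis. We show that the dependence can be paid for by discounting each buyer's surplus. The same discounted surplus also bounds the normalizing constant of the biased law. At prices that equal the discounted surplus, the two estimates combine to give exactly $1/e$.

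\paragraph{Both ratios at once.}
A coin flip between the best algorithms for the two measures only certifies $\RoE\ge1/4$ and $\EoR\ge1/(2e)$. Much less needs to be lost.

\medskip\noindent
\textbf{Theorem (Exact trade-off; \Cref{thm:tradeoff,thm:upper}).}
For every $t\in[c_q,1/(q+1)]$, a lottery over two price vectors achieves $\RoE\ge t$ and $\EoR\ge f_q(t)$. For $q=1$ every point of this curve is optimal.
\medskip

For example, the optimal ratio of expectations $1/2$ is compatible with an expected ratio of $(\ln2)/2>0.346$. We prove a guarantee for each nonnegative combination of the two measures, and then use the separation argument of \citep{HK90,DFM26} to obtain a single mechanism. The matching hard instance has one item and values on a geometric scale.

\paragraph{General constraints.}
The change of measure also applies where no pricing argument is available.

\medskip\noindent
\textbf{Theorem (From contention resolution to expected ratio; \Cref{thm:ocrs}).}
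A downward-closed constraint with an $\alpha$-selectable online contention resolution scheme admits an algorithm with $\EoR\ge\alpha/e$.
\medskip

\paragraph{Summary of results.}
\Cref{tab:summary} lists the main special cases. The reduction of \citep{ELRRT23} cannot certify more than $1/24$ for any constraint that contains a single-choice problem. Our prices come from a fixed-point theorem, and we make no claim about computing them efficiently.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Setting & Guarantee on $\EoR$ & Optimality\\
\midrule
Matroids & $1/e$ & optimal\\
XOS auctions & $1/e$ & optimal\\
Graph matching, edge arrivals & $c_2>0.303$ & open\\
Intersection of $q$ matroids & $c_q>1/(q+2)$ & open\\
Bundles of size at most $q$ & $c_q>1/(q+2)$ & within a factor $O(\log q)$\\
Constraints with an $\alpha$-selectable scheme & $\alpha/e$ & open\\
\bottomrule
\end{tabular}
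\caption{Guarantees on the expected ratio proved in this paper.}
\label{tab:summary}
\end{table}

\section{Model for Online Combinatorial Allocation}\label{sec:model}

There are $n$ buyers and $m$ items. Each item $j$ has a matroid $M_j$ on the set of buyers. An allocation $(S_1,\dots,S_n)$ of sets of items is feasible if $\{i:j\in S_i\}$ is independent in $M_j$ for every $j$. An item has \emph{unit supply} if its matroid is the uniform matroid of rank one. We write $P_j$ for the convex hull of the indicator vectors of the independent sets of $M_j$.

A \emph{clause} $C$ is a family of pairwise disjoint nonempty bundles $B\subseteq[m]$ with $|B|\le q$, together with weights $w_C(B)\ge0$. A valuation is a maximum over a finite nonempty set of clauses:
\begin{equation*}
v(S)=\max_{C}\sum_{B\in C,\ B\subseteq S}w_C(B).
\end{equation*}
The valuations $v_1,\dots,v_n$ are drawn independently from known, finitely supported distributions. Buyers arrive in a fixed order. On arrival, buyer $i$ reveals $v_i$ and irrevocably receives a set $S_i$. We let $\ALG=\sum_iv_i(S_i)$, and let $\OPT$ be the largest such sum over feasible allocations. In both $\RoE$ and $\EoR$ we use the convention $0/0=1$.

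With $m=1$ this is the matroid prophet problem. With $q=1$ and unit supply it is the combinatorial auction with XOS buyers. If each buyer wants one fixed bundle, it covers intersections of $q$ matroids, and matchings in graphs when $q=2$.

\subsection{Static Prices}

A price vector $\pi$ gives a price $\pi_{ij}\ge0$ to buyer $i$ for item $j$. We write $\pi_i(S)=\sum_{j\in S}\pi_{ij}$, and call $\pi$ \emph{anonymous} if $\pi_{ij}$ does not depend on $i$.

The prices also determine which items are offered. For a level $p$, let
\begin{equation*}
E_{j,p}=\{i:\pi_{ij}=p\},\qquad F_{j,p}=\{i:\pi_{ij}>p\}.
\end{equation*}
Let $N_{j,p}$ be the matroid on $E_{j,p}$ obtained from $M_j$ by contracting $F_{j,p}$ and deleting the remaining buyers. Let $N_j$ be the direct sum of these matroids over all levels. Adding the levels from highest to lowest shows that every set independent in $N_j$ is independent in $M_j$. Hence \Cref{alg:prices} is feasible. For anonymous prices, $N_j=M_j$.

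\begin{algorithm}[h]
\SetAlgoNoLine
\KwIn{A price vector $\pi$.}
Set $A_j=\emptyset$ for every item $j$\;
\For{each buyer $i$ in order of arrival}{
Offer the set $H_i=\{j: A_j\cup\{i\}\text{ is independent in }N_j\}$\;
Buyer $i$ takes a set $S_i\subseteq H_i$ maximizing $v_i(S)-\pi_i(S)$, breaking ties by a fixed rule\;
Add $i$ to $A_j$ for each $j\in S_i$\;
}
\caption{Static Price Mechanism}
\label{alg:prices}
\end{algorithm}

\section{Static Prices under a Biased Law}\label{sec:prices}

\subsection{A Tight $1/e$ Expected Ratio}

\begin{theorem}\label{thm:eor}
Every instance has a price vector for which \Cref{alg:prices} achieves $\EoR\ge c_q$ in every arrival order. If all items have unit supply, the prices can be anonymous.
\end{theorem}

The theorem is the case $(a,b,t)=(1,0,c_q)$ of the next proposition. Note that $c_q\le1/(q+1)$, because $e^{1/q}\ge1+1/q$.

\begin{proposition}\label{prop:linear}
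Let $a,b\ge0$ with $a+b>0$, and let $0<t\le1/(q+1)$. There is a price vector such that, in every arrival order,
\begin{equation*}
a\cdot\EoR+b\cdot\be[\ALG]\ \ge\ a\,f_q(t)+b\,t\,\be[\OPT].
\end{equation*}
If all items have unit supply, the prices can be anonymous.
\end{proposition}

We prove the proposition in four steps. Fix $a$, $b$ and a number $\eta>0$, which will tend to zero at the end, and put
\begin{equation*}
g(x)=\frac ax+b .
\end{equation*}

\subsubsection{An Additive Upper Bound on the Prophet}

Given prices $\pi$, define the surplus of buyer $i$ and the total price of the supply by
\begin{equation*}
Z_i=\max_{C\text{ clause of }v_i}\ \sum_{B\in C}\bigl(w_C(B)-\pi_i(B)\bigr)_+,
\qquad
\rho=\sum_{j=1}^m\ \max_{y\in P_j}\ \sum_{i=1}^n\pi_{ij}y_i .
\end{equation*}
Put $T=\sum_iZ_i$ and $\theta=\eta+\rho$. The variables $Z_i$ are independent.

The bundles of a clause are disjoint, so $v_i(S)\le\pi_i(S)+Z_i$ for every $S$. A feasible allocation has total price at most $\rho$. Therefore
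\begin{equation}\label{eq:additive}
\OPT+\eta\le\theta+T .
\end{equation}
We introduce the biased law $\bq$ with
\begin{equation*}
\frac{d\bq}{d\Pr}=\frac{g(\theta+T)}{\be[g(\theta+T)]}.
\end{equation*}
Since $g$ is nonincreasing, \eqref{eq:additive} gives
\begin{equation}\label{eq:change}
\be\bigl[(\ALG+\eta)\,g(\OPT+\eta)\bigr]\ \ge\ \be[g(\theta+T)]\cdot\bigl(\eta+\be_{\bq}[\ALG]\bigr).
\end{equation}
As $\eta\to0$, the left side tends to $a\cdot\EoR+b\cdot\be[\ALG]$ for any fixed algorithm. It remains to bound the two factors on the right.

\subsubsection{Discounting the Surplus}

Under $\bq$, a buyer's own surplus changes the weight of the realization. The next lemma replaces the realized surplus by its average effect, at the cost of a discount $\omega$. Its second part says that the discounted surplus is still large.

\begin{lemma}\label{lem:discount}
Let $\theta>0$ and let $Z\ge0$ be a random variable. Define
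\begin{equation*}
\beta=\be\left[\frac{\theta}{\theta+Z}\right],
\qquad
\omega(z)=\min\left\{1,\ \frac{\theta}{\beta(\theta+z)}\right\}.
\end{equation*}
\begin{enumerate}
\item[(i)] For all $x\ge\theta$ and $z\ge0$, we have $\dfrac1{x+z}\ge\omega(z)\,\be\left[\dfrac1{x+Z}\right]$.
\item[(ii)] We have $\be[Z\omega(Z)]\ge\theta\ln(1/\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define $\zeta\ge0$ by $\beta=\theta/(\theta+\zeta)$. The map $u\mapsto u/(1+(x-\theta)u)$ is concave on $\br_+$ and sends $1/(\theta+z)$ to $1/(x+z)$. Jensen's inequality thus gives $\be[1/(x+Z)]\le1/(x+\zeta)$. Moreover,
\begin{equation*}
\omega(z)=\min\left\{1,\frac{\theta+\zeta}{\theta+z}\right\}\le\frac{x+\zeta}{x+z}.
\end{equation*}
Indeed, the right side is at least $1$ when $z\le\zeta$, and it increases with $x$ when $z>\zeta$. Multiplying the two bounds proves (i).

(ii) Let $W=\theta/(\theta+Z)$, so that $\be[W]=\beta$ and $Z\omega(Z)/\theta=(1-W)/\max\{W,\beta\}$. We claim that for $u\in(0,1]$,
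\begin{equation*}
\frac{1-u}{\max\{u,\beta\}}\ \ge\ \frac1\beta-\frac{(1+\beta)^2}{4\beta^2}\,u .
\end{equation*}
For $u\le\beta$ this follows from $(1+\beta)^2\ge4\beta$. For $u\ge\beta$ it follows from the AM--GM inequality
\begin{equation*}
\frac1u+\frac{(1+\beta)^2}{4\beta^2}\,u\ \ge\ \frac{1+\beta}{\beta}.
\end{equation*}
Taking expectations,
\begin{equation*}
\frac{\be[Z\omega(Z)]}{\theta}\ \ge\ \frac1\beta-\frac{(1+\beta)^2}{4\beta}=\frac{3}{4\beta}-\frac12-\frac\beta4 .
\end{equation*}
The function $\frac3{4\beta}-\frac12-\frac\beta4+\ln\beta$ vanishes at $\beta=1$. Its derivative is $-(1-\beta)(3-\beta)/(4\beta^2)$, which is at most $0$ on $(0,1]$. So the function is nonnegative there, which proves (ii).
\end{proof}

Let $\beta_i$ and $\omega_i$ be the quantities of \Cref{lem:discount} for $Z_i$. For the function $g$ we use the discount
\begin{equation*}
\widetilde\omega_i=(1-\kappa)+\kappa\,\omega_i,
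\qquad\text{where }\kappa=\frac{a}{a+b\theta}.
\end{equation*}
It satisfies
\begin{equation}\label{eq:own}
g(x+z)\ \ge\ \widetilde\omega_i(z)\,\be[g(x+Z_i)]\qquad\text{for all }x\ge\theta,\ z\ge0 .
\end{equation}
To see this, let $\mu=\be[1/(x+Z_i)]\le1/\theta$. By part (i), the left side minus the right side is at least
\begin{equation*}
\omega_i(z)a\mu+b-\widetilde\omega_i(z)(a\mu+b)=(1-\omega_i(z))\bigl(\kappa b-(1-\kappa)a\mu\bigr).
\end{equation*}
This is nonnegative because $\kappa b=(1-\kappa)a/\theta$.

\subsubsection{Prices That Equal the Discounted Surplus}

We now divide each buyer's surplus among bundles. A \emph{selection} assigns to each buyer and each of her valuations a distribution over the clauses that attain the maximum in the definition of $Z_i$. Draw $C_i$ from this distribution, independently for each buyer. These draws are used only in the analysis. Put $z_{iB}=(w_{C_i}(B)-\pi_i(B))_+$ if $B\in C_i$, and $z_{iB}=0$ otherwise, so that $\sum_Bz_{iB}=Z_i$. Define
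\begin{equation*}
\sigma_{iB}=\be[\widetilde\omega_i(Z_i)z_{iB}],
\qquad
\sigma_{ij}=\sum_{B\ni j}\sigma_{iB},
\qquad
\sigma=\sum_{i,B}\sigma_{iB}=\sum_i\be[Z_i\widetilde\omega_i(Z_i)].
\end{equation*}

\begin{lemma}\label{lem:equilibrium}
There are prices $\pi$, a selection, and points $y^j\in P_j$ such that $y^j$ maximizes $\sum_i\pi_{ij}y_i$ over $P_j$ and
\begin{equation*}
\sigma_{ij}=\pi_{ij}\,y^j_i\qquad\text{for all }i,j .
\end{equation*}
If all items have unit supply, the prices can be anonymous.
\end{lemma}

The proof applies Kakutani's theorem and is in \Cref{app:equilibrium}. From now on we use these prices. Summing the identity gives $\rho=\sum_{i,B}|B|\,\sigma_{iB}$, and hence
\begin{equation}\label{eq:balance}
\sigma\le\rho\le q\sigma .
\end{equation}
The next lemma shows that the revenue from an item covers the discounted surplus that its sale can block.

\begin{lemma}\label{lem:blocking}
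For every item $j$ and every set $A$ independent in $N_j$,
\begin{equation*}
\sum_{i\in\spn_{N_j}(A)}\sigma_{ij}\ \le\ \sum_{i\in A}\pi_{ij}.
\end{equation*}
\end{lemma}

\begin{proof}
We drop the index $j$, and write $\rk$ for the rank function of $M$. We have
\begin{equation*}
\sum_i\pi_iy_i=\int_0^\infty y(F_p)\,dp\le\int_0^\infty\rk(F_p)\,dp,
\end{equation*}
and the greedy independent set attains the right side. Both integrands are right-continuous step functions. Since $y$ is a maximizer, $y(F_p)=\rk(F_p)$ for every $p\ge0$. Consequently, for $S\subseteq E_p$,
\begin{equation*}
y(S)=y(S\cup F_p)-y(F_p)\le\rk(S\cup F_p)-\rk(F_p).
\end{equation*}
The right side is the rank of $S$ in $N_p$. For $S=\spn_N(A)\cap E_p$ this rank is $|A\cap E_p|$. Multiply by $p$, use $\sigma_i=p\,y_i$ on $E_p$, and sum over the levels.
\end{proof}

\begin{lemma}\label{lem:biased-value}
In every arrival order, \Cref{alg:prices} satisfies $\be_{\bq}[\ALG]\ge\sigma$.
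\end{lemma}

\begin{proof}
Write $\ALG=\mathrm{Rev}+\sum_iU_i$, where $\mathrm{Rev}$ is the total payment and $U_i=v_i(S_i)-\pi_i(S_i)$. Buyer $i$ could take the union of those bundles of $C_i$ that are offered and have $z_{iB}>0$. Hence
\begin{equation*}
U_i\ge\sum_Bz_{iB}\ind{B\subseteq H_i}.
\end{equation*}
Condition on the other buyers' valuations $v_{-i}$. This fixes $H_i$ and $x=\theta+T-Z_i\ge\theta$, and does not change the law of $(v_i,C_i)$. By \eqref{eq:own},
\begin{equation*}
\be[z_{iB}\,g(x+Z_i)\mid v_{-i}]\ \ge\ \sigma_{iB}\,\be[g(x+Z_i)\mid v_{-i}].
\end{equation*}
Multiply by $\ind{B\subseteq H_i}$, take expectations and divide by $\be[g(\theta+T)]$. This gives
\begin{equation}\label{eq:utility}
\be_{\bq}[U_i]\ \ge\ \sum_B\sigma_{iB}\,\bq(B\subseteq H_i).
\end{equation}
If $j\notin H_i$, then $i$ lies in the $N_j$-span of the final set $A_j$. So on every realization, \Cref{lem:blocking} gives
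\begin{equation*}
\sum_{i,B}\sigma_{iB}\ind{B\not\subseteq H_i}
\ \le\ \sum_j\sum_{i\in\spn_{N_j}(A_j)}\sigma_{ij}
\ \le\ \mathrm{Rev}.
\end{equation*}
Take the expectation under $\bq$, and add \eqref{eq:utility} for all $i$.
\end{proof}

\subsubsection{From the Biased Law Back to the Original Law}

\begin{proof}[Proof of \Cref{prop:linear}]
Put
\begin{equation*}
\Lambda=\sum_i\ln\frac1{\beta_i},
\qquad
\Gamma=\frac{\be[T]}{\theta},
\qquad
r=\frac{\eta+\sigma}{\theta}.
\end{equation*}
By \eqref{eq:balance}, $1/q\le r\le1$. By \Cref{lem:discount}(ii) and the definition of $\widetilde\omega_i$,
\begin{equation}\label{eq:budget}
\kappa\Lambda+(1-\kappa)\Gamma\ \le\ \frac\sigma\theta\ \le\ r .
\end{equation}
Since $1+\sum_iZ_i/\theta\le\prod_i(1+Z_i/\theta)$, independence gives
\begin{equation}\label{eq:product}
\be\left[\frac{\theta}{\theta+T}\right]\ \ge\ \prod_i\beta_i=e^{-\Lambda}.
\end{equation}
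Combining \eqref{eq:change}, \Cref{lem:biased-value} and \eqref{eq:product},
\begin{equation}\label{eq:lower}
\be\bigl[(\ALG+\eta)g(\OPT+\eta)\bigr]\ \ge\ r\,(ae^{-\Lambda}+b\theta)
=(a+b\theta)\bigl[\kappa\,re^{-\Lambda}+(1-\kappa)\,r\bigr].
\end{equation}
On the other hand, $\be[\OPT]\le\theta(1+\Gamma)$ by \eqref{eq:additive}. Using \eqref{eq:budget} to bound $(1-\kappa)\Gamma$,
\begin{align}
a f_q(t)+bt\,\be[\OPT]
&\le(a+b\theta)\bigl[\kappa f_q(t)+(1-\kappa)\,t\,(1+\Gamma)\bigr]\notag\\
&\le(a+b\theta)\bigl[\kappa\,\bigl(f_q(t)+tr-t\Lambda\bigr)+(1-\kappa)\,t\,(1+r)\bigr].\label{eq:target}
\end{align}

We compare \eqref{eq:lower} and \eqref{eq:target} term by term. For the coefficient of $1-\kappa$, we have $t\le1/(q+1)\le r/(1+r)$, so $t(1+r)\le r$. For the coefficient of $\kappa$, the inequality $e^x\ge1+x$ gives
\begin{equation*}
re^{-\Lambda}\ \ge\ t\left(1+\ln\frac rt-\Lambda\right)\ \ge\ f_q(t)+tr-t\Lambda .
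\end{equation*}
The second step is equivalent to $\ln r-r\ge\ln(1/q)-1/q$, which holds because $\ln r-r$ increases on $(0,1]$. We conclude that, in every order,
\begin{equation}\label{eq:eta}
\be\bigl[(\ALG+\eta)g(\OPT+\eta)\bigr]\ \ge\ a f_q(t)+bt\,\be[\OPT].
\end{equation}

Finally we remove $\eta$. A price vector induces a map from pairs of an order and a valuation profile to allocations, and there are finitely many such maps. So there is a sequence $\eta\to0$ along which the prices of \Cref{lem:equilibrium} all induce the same map. On a profile with $\OPT>0$, the integrand in \eqref{eq:eta} tends to $a\cdot\ALG/\OPT+b\cdot\ALG$. On a profile with $\OPT=0$, it equals $a+b\eta$ and tends to $a$, in agreement with our convention. Any price vector in the sequence therefore satisfies the proposition.
\end{proof}

\begin{remark}
For $q=1$ and $(a,b)=(1,0)$, we have $r=\kappa=1$. The calculation then reduces to $\Lambda\le1$ and $\be[(\ALG+\eta)/(\OPT+\eta)]\ge e^{-\Lambda}\ge1/e$.
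\end{remark}

\subsection{The Trade-Off Between the Two Ratios}

\begin{theorem}\label{thm:tradeoff}
Fix an instance, an arrival order and $t\in[c_q,1/(q+1)]$. There is a lottery over at most two price vectors for which \Cref{alg:prices} achieves $\RoE\ge t$ and $\EoR\ge f_q(t)$.
\end{theorem}

\begin{proof}
As $\pi$ varies, the pair $(\EoR,\be[\ALG])$ takes finitely many values. Their convex hull $K$ is the set of pairs attainable by lotteries.

Suppose that the point $(f_q(t),t\,\be[\OPT])$ lies outside the closed convex set $K-\br_+^2$. Then some nonzero $(a,b)$ separates it strictly from this set. Both $a$ and $b$ are nonnegative, since the set is unbounded in the negative directions. This contradicts \Cref{prop:linear}.

So some point of $K$ dominates $(f_q(t),t\,\be[\OPT])$. We may take it on the boundary of the polygon $K$, where it is a mixture of at most two vertices.
\end{proof}

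\subsection{No Online Algorithm Beats the Curve for $q=1$}

A single item already gives the matching bound. The instance adds one rare buyer to the usual hard instance for selecting the maximum.

\begin{theorem}\label{thm:upper}
For every $\lambda\in[0,1]$ and $\varepsilon>0$, there is an instance with one unit-supply item on which every online algorithm satisfies
\begin{equation*}
\EoR+\lambda\cdot\RoE\le e^{\lambda-1}+\varepsilon .
\end{equation*}
\end{theorem}

Taking $\lambda=0$ shows that $1/e$ is optimal in \Cref{thm:eor}. Taking $\lambda=1+\ln t$ shows that $\RoE\ge t$ forces $\EoR\le t\ln(1/t)+\varepsilon$, for each $t\in[1/e,1/2]$. Since no algorithm guarantees $\RoE>1/2$, the curve of \Cref{thm:tradeoff} is the entire frontier for matroids and for XOS auctions.

\begin{proof}
Let $N\ge2$, $p=1/N$, $L>1$, $R>0$ and $\delta\in(0,1)$. Buyer $0$ has value $1$. Buyer $i\in[N]$ has value $L^i$ with probability $p$, and $0$ otherwise. A final buyer has value $R/\delta$ with probability $\delta$, and $0$ otherwise.

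Say that the algorithm \emph{wins} if it sells to the last of the buyers $0,\dots,N$ with a positive value. Say that it \emph{keeps} the item if it sells to none of them. Then
\begin{equation*}
\EoR\le\Pr(\text{win})+\frac1L+\delta,
\qquad
\RoE\le\Pr(\text{keep})+\frac{L^N}{R}.
\end{equation*}

Let $V_k$ be the largest value of $\Pr(\text{win})+\lambda\Pr(\text{keep})$ when the item is unsold and the last $k$ of the buyers $1,\dots,N$ remain. Then $V_0=\lambda$ and
\begin{equation*}
V_k=(1-p)V_{k-1}+p\max\{(1-p)^{k-1},V_{k-1}\}.
\end{equation*}
As long as the first term attains the maximum, induction gives $V_k=(1-p)^k(\lambda+kp/(1-p))$. Once $V_{k-1}>(1-p)^{k-1}$, the sequence stays constant. Therefore
\begin{equation*}
V_N\ \le\ \frac1{1-p}\,\max_{s\ge0}e^{-s}(\lambda+s)=\frac{e^{\lambda-1}}{1-p}.
\end{equation*}
Selling to buyer $0$ wins with probability $(1-p)^N\le1/e\le e^{\lambda-1}$. It remains to take $N$ and $L$ large, $\delta$ small, and then $R$ large.
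\end{proof}

\begin{remark}
For bundles of size $q$, there are instances with $\RoE=O(\log q/q)$ for every online algorithm \citep{FPT26}. Take many disjoint independent copies of such an instance. By the law of large numbers $\OPT$ concentrates around its mean, so the same bound holds for $\EoR$. Thus $c_q$ is optimal up to a factor $O(\log q)$.
\end{remark}

\section{Beyond Prices: Contention Resolution under a Biased Law}\label{sec:ocrs}

We now consider selection under a downward-closed family $\mathcal F\subseteq2^{[n]}$ that contains all singletons. The values $X_1,\dots,X_n\ge0$ are independent, finitely supported and revealed in this order. Let $P$ be the convex hull of the indicator vectors of $\mathcal F$.

An \emph{$\alpha$-selectable online contention resolution scheme} \citep{FSZ16} is given a point $y\in P$. Each element $i$ is marked independently with probability $y_i$. The scheme sees the marks in order and selects a feasible set of marked elements online. It must select each $i$ with probability at least $\alpha y_i$.

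\begin{theorem}\label{thm:ocrs}
If $\mathcal F$ has an $\alpha$-selectable scheme for the order $1,\dots,n$, then every instance has an online algorithm with $\EoR\ge\alpha/e$.
\end{theorem}

The scheme needs independent marks, and under the biased law the values are dependent. However, the bias only makes large values less likely. We can therefore restore independence by adding artificial marks.

\begin{proof}
\textbf{Prices.} Consider the linear program that maximizes $\sum_i\be[X_i\varphi_i(X_i)]$ over functions $\varphi_i$ with values in $[0,1]$ and points $y\in P$, subject to $\be[\varphi_i(X_i)]\le y_i$. Let $\pi_i\ge0$ be optimal multipliers for these constraints. By duality:
\begin{itemize}
\item the point $y$ maximizes $\sum_i\pi_iy_i$ over $P$, with a value that we call $\rho$;
\item we may take $\varphi_i(x)=1$ for $x>\pi_i$ and $\varphi_i(x)=0$ for $x<\pi_i$.
\end{itemize}
By complementary slackness and downward closure, we may assume $y_i=\be[\varphi_i(X_i)]$. Since singletons are feasible, $\pi_i\le\rho$.

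Put $Z_i=(X_i-\pi_i)_+$ and $T=\sum_iZ_i$, so that $\OPT\le\rho+T$. For $\theta>0$, let $\omega_i$ be the discount of \Cref{lem:discount}, and let $\sigma=\sum_i\be[Z_i\omega_i(Z_i)]$. As a function of $\theta$, the quantity $\sigma$ is continuous and bounded. So for each $\eta>0$ we can choose $\theta$ with
\begin{equation*}
\theta=\max\{\eta+\rho,\ \sigma\}.
\end{equation*}
By \eqref{eq:product} and \Cref{lem:discount}(ii), $\be[\theta/(\theta+T)]\ge e^{-\sigma/\theta}\ge1/e$. Let $\bq$ have density proportional to $1/(\theta+T)$.

\medskip\noindent
\textbf{The algorithm.} Declare $i$ \emph{active} with probability $\varphi_i(X_i)$, and let
\begin{equation*}
s_i=\bq(i\text{ is active}\mid X_1,\dots,X_{i-1}).
\end{equation*}
Given the past, the law of $X_i$ under $\bq$ is its original law reweighted by a nonincreasing function. Since $\varphi_i$ is nondecreasing, Chebyshev's association inequality gives $s_i\le y_i$.

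Mark every active element. Mark an inactive element with probability $(y_i-s_i)/(1-s_i)$, interpreted as $0$ if $s_i=1$. Run the scheme for $y$ on these marks, and accept the selected elements that are active. The accepted set is feasible.

\medskip\noindent
\textbf{Its value under $\bq$.} All coins are independent of the values under both laws. Under $\bq$, element $i$ is marked with probability exactly $y_i$, conditionally on all earlier values and coins. The marks are therefore independent under $\bq$.

Let $O_i$ be the event that the scheme would select $i$ if it were marked. It is determined by the earlier marks and the scheme's own randomness, and $\bq(O_i)\ge\alpha$ whenever $y_i>0$. Under the original law, $X_i$ is independent of the pair $(O_i,T-Z_i)$. Applying \Cref{lem:discount}(i) as in \eqref{eq:utility}, and using $X_i\varphi_i(X_i)=Z_i+\pi_i\varphi_i(X_i)$, we obtain
\begin{equation*}
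\be_{\bq}[\ALG]\ \ge\ \alpha\sum_i\be[X_i\varphi_i(X_i)\omega_i(Z_i)]
=\alpha\Bigl(\sigma+\sum_i\pi_i\,\be[\varphi_i(X_i)\omega_i(Z_i)]\Bigr).
\end{equation*}
Since $\omega_i(z)\ge\theta/(\theta+z)$ and $\pi_i\le\theta$, we have $\pi_i(1-\omega_i(z))\le z\,\omega_i(z)$. So the last sum is at least $\rho-\sigma$, and it is also nonnegative. It follows that
\begin{equation*}
\eta+\be_{\bq}[\ALG]\ \ge\ \eta+\alpha\max\{\rho,\sigma\}\ \ge\ \alpha\theta .
\end{equation*}

\medskip\noindent
\textbf{Returning to the original law.} As in \eqref{eq:change},
\begin{equation*}
\be\left[\frac{\ALG+\eta}{\OPT+\eta}\right]\ \ge\ \be\left[\frac1{\theta+T}\right]\cdot\alpha\theta\ \ge\ \frac\alpha e .
\end{equation*}
The left side exceeds $\EoR$ by at most $\eta$ divided by the smallest positive value of $\OPT$. There are finitely many deterministic online algorithms, so one of them maximizes $\EoR$. Letting $\eta\to0$ shows that it achieves $\alpha/e$.
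\end{proof}

\section{Conclusion and Future Directions}

For matroids and XOS auctions, the best guarantees on the two ratios are exactly those of a single item: $1/2$ for the ratio of expectations, $1/e$ for the expected ratio, and the curve $t\ln(1/t)$ between them. Static prices attain every point of this curve.

Several questions remain. For a single item, the worst-case expected ratio is $2/e$ times the worst-case ratio of expectations. We do not know whether at least this fraction is attainable under every downward-closed constraint. \Cref{thm:ocrs} gives the smaller factor $1/e$, and only relative to a contention resolution guarantee. The optimal expected ratio for matchings is also open. Finally, it would be useful to compute the prices of \Cref{lem:equilibrium} in polynomial time, or to learn them from few samples.

\appendix

\section{Further Related Work}\label{app:related}

\paragraph{Expected ratios.}
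The expected competitive ratio was studied for stochastic scheduling by Scharbrodt, Schickinger and Steger \citep{SSS06}, and for online covering problems by Garg, Gupta, Leonardi and Sankowski \citep{GGLS08}. The closest earlier work is \citep{ELRRT23}. The $1/e$ bound for selecting the maximum of independent values appears in \citep{AI16,EHLM20}.

The recent resolution of the strong matroid secretary conjecture \citep{ABHHMS26} gives a $1/e$ guarantee on each fixed value profile. It therefore gives $\EoR\ge1/e$ for matroids when the arrival order is uniformly random. It does not apply to an adversarial order, which is the setting here.

\paragraph{Prices and contention resolution.}
Splitting welfare into revenue and utility is the standard analysis of posted prices \citep{KW12,FGL15,DFKL17}. Choosing a price equal to the surplus it leaves is a classical single-item rule. Correa, Cristi, Fielbaum, Pollner and Weinberg \citep{CCFPW22} extended it by a fixed-point argument to bundles of size $q$, obtaining $\RoE\ge1/(q+1)$.

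Restricting a matroid to a chain of minors follows the use of principal partitions by Soto \citep{Soto13} and the chain decompositions of Feldman, Svensson and Zenklusen \citep{FSZ16}. MacRury, Nuti and Vondr\'ak \citep{MNV26} study the ratio of expectations for matchoids. Lee and Singla \citep{LS18} proved that contention resolution schemes are dual to ex-ante prophet inequalities. We claim no novelty for these pricing ideas, or for our guarantee on $\RoE$ taken alone. What is new is the discount of \Cref{lem:discount}, its use under the biased law, and the resulting bounds on $\EoR$.

\section{Deferred Proofs}

\subsection{Proof of \Cref{lem:equilibrium}}\label{app:equilibrium}

\begin{proof}
Let $R>0$ be an upper bound on all clause weights. Consider triples $(\pi,y,\nu)$ in which $\pi\in[0,R]^{n\times m}$, $y^j\in P_j$ for each $j$, and $\nu$ gives a distribution over all clauses of each valuation of each buyer. These triples form a nonempty compact convex set.

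Define $\sigma_{ij}(\pi,\nu)$ as in the main text, with $C_i$ drawn from $\nu$. This is a continuous function, because $Z_i$ and $\theta$ are continuous in $\pi$ and $\theta\ge\eta>0$. Map $(\pi,y,\nu)$ to the set of all triples $(\hat\pi,\hat y,\hat\nu)$ such that:
\begin{itemize}
\item $\hat y^j$ maximizes $\sum_i\pi_{ij}\hat y^j_i$ over $P_j$;
\item $\hat\nu$ is supported on the clauses that attain the surplus at prices $\pi$;
\item $\hat\pi_{ij}$ maximizes $\hat\pi_{ij}\cdot\bigl(\sigma_{ij}(\pi,\nu)-\pi_{ij}y^j_i\bigr)$ over $[0,R]$.
\end{itemize}
This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point. At that point $\nu$ is a selection and each $y^j$ is a maximizer. We check the identity in three cases.
\begin{itemize}
\item If $0<\pi_{ij}<R$, the third condition forces $\sigma_{ij}=\pi_{ij}y^j_i$.
\item If $\pi_{ij}=0$, it forces $\sigma_{ij}\le0$. So both sides are zero.
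\item If $\pi_{ij}=R$, it forces $\sigma_{ij}\ge Ry^j_i$. At this price no bundle containing $j$ has positive surplus for $i$, so $\sigma_{ij}=0$. Again both sides are zero.
\end{itemize}

Now suppose that all items have unit supply. If $\pi_{ij}<\max_k\pi_{kj}$, then $y^j_i=0$, and hence $\sigma_{ij}=0$. Since $\widetilde\omega_i>0$, no clause selected by buyer $i$ has positive surplus on a bundle containing $j$.

Raise every such price to $\max_k\pi_{kj}$. The surplus of each bundle in a selected clause is unchanged, and the surplus of any other clause can only fall. Thus $Z_i$, $\rho$ and $\sigma_{ij}$ are unchanged, and $y^j$ remains a maximizer. The new prices are anonymous and satisfy the lemma.
\end{proof}

\subsection{Arbitrary Distributions}\label{app:general}

\begin{proposition}
For arbitrary independent distributions and every $\varepsilon>0$, online algorithms attain the guarantees of \Cref{thm:eor,thm:tradeoff,thm:ocrs} up to an additive $\varepsilon$. For the guarantee on $\RoE$ we assume $\be[\OPT]<\infty$.
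\end{proposition}

\begin{proof}
Fix $\delta>0$. If $v([m])>1/\delta$, let $v^\delta=0$. Otherwise, let $v^\delta$ be the maximum of all clauses whose weights are multiples of $\delta$ and which are pointwise at most $v$. In the latter case $v-m\delta\le v^\delta\le v$. In the setting of \Cref{sec:ocrs}, round each value in the same way with $m=1$.

The rounded valuations are independent and take finitely many values. Run the algorithm for the rounded instance, and write $\ALG^\delta$ and $\OPT^\delta$ for the rounded welfare. Then $\ALG\ge\ALG^\delta$ and $\OPT^\delta\le\OPT$, and $\OPT^\delta\to\OPT$ on every profile as $\delta\to0$. With the convention $0/0=1$,
\begin{equation*}
\frac{\ALG}{\OPT}\ \ge\ \frac{\ALG^\delta}{\OPT^\delta}-\left(1-\frac{\OPT^\delta}{\OPT}\right).
\end{equation*}
By dominated convergence, the expectation of the bracket tends to zero. If $\be[\OPT]$ is finite, then also $\be[\OPT^\delta]\to\be[\OPT]$. Both claims follow for small $\delta$.
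\end{proof}

\end{document}
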